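\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Double polylogarithms and the cyclotomic Lie algebra\\ at levels divisible by 2 or 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf An outline}. Goncharov [G3] studied the values of
$$
{\rm Li}_{n_1,\dots,n_m}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}
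\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}}
$$
at $N$-th roots of unity. He bounded the dimensions of the spaces they span by those of a graded Hopf algebra, whose coproduct he computed. He also pointed out that cusp forms can make this Hopf algebra smaller than $K$-theory would suggest.

We determine it exactly in depth two, in all weights, for every $N$ divisible by $2$ or $3$. At these levels cusp forms give no obstruction. The only defect is in weight two, and it is counted by certain Dirichlet characters. In higher depth we obtain only an upper bound, which we conjecture to be exact.

\medskip
{\bf 1. The cyclotomic Hopf algebra}. Let $N\geq 3$, let $\omega(N)$ be the number of its prime factors, and set
$$
f:=\varphi(N)/2,\qquad r:=f+\omega(N)-1 .
$$
Consider the mixed Tate motives over $\Q(\mu_N)$ whose Kummer subquotients have classes in the $\Q$-span of the numbers $1-x$, $x\in\mu_N-\{1\}$. Let $\cA_\bullet(N)$ be the Hopf algebra of framed objects of this category. By [DG] it is the graded dual of the enveloping algebra of a free graded Lie algebra $L$. Its space of primitive elements $Y=\oplus_{k\geq 1}Y_k$ has
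$$
\dim Y_1=r,\qquad \dim Y_k=f\quad (k\geq 2).
$$

The motivic multiple polylogarithms at $N$-th roots of unity span a Hopf subalgebra $\cZ_\bullet(\mu_N)\subset\cA_\bullet(N)$. It corresponds to a quotient $C(\mu_N)$ of $L$, the {\it cyclotomic Lie algebra}. Let $\widetilde\cZ(\mu_N)$ be the algebra spanned by the complex values of weight $w$ divided by $(2\pi i)^w$, filtered by the weight. Theorem 1.8 of [G3], together with [DG], gives
\begin{equation}\label{bound}
\dim {\rm Gr}^W_k\widetilde\cZ(\mu_N)\ \leq\ \dim\cZ_k(\mu_N)\ \leq\ \dim\cA_k(N),
\end{equation}
$$
\sum_{k\geq 0}\dim\cA_k(N)\,t^k=\Bigl(1-rt-\frac{ft^2}{1-t}\Bigr)^{-1}.
$$
Equality on the left of (\ref{bound}) is predicted by the period conjecture for mixed Tate motives. A proof of that conjecture has recently been announced [Go]; we do not use it. Our subject is the middle term.

Equality on the right is known for $N=3,4,8$ by Deligne [D], and for all powers of $2$ and of $3$ by Hirose [Hi]. The analogous statements for $N=2$ and $N=1$ are due to Deligne [D] and Brown [B]; a variant for $N=6$ is also in [D]. Equality fails in weight two for primes $p\geq5$ by Goncharov [G2], and for their squares by Zhao [Z]. If arbitrary arguments in the number field are allowed, multiple polylogarithms span everything, by Kupers, Rudenko and Sierra [KRS].

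\medskip
{\bf 2. The main result}. Let $\Delta'$ be the restricted coproduct. Set
$$
{\mathcal C}_2\cA_w(N):=\{x\in\cA_w(N)\mid \Delta'x\in Y\otimes Y\}.
$$
This is the second step of the coradical filtration. It contains the span ${\mathcal D}_2\cZ_w(\mu_N)$ of the multiple polylogarithms of weight $w$ and depth at most two.

\begin{definition}
An exceptional pair of level $N$ is a pair $(p,\chi)$, where $p$ is a prime dividing $N$ and $\chi$ is a nontrivial complex character of $\F_p^*$ such that
$$
\chi(-1)=1,\qquad \chi(q)=1\quad\mbox{for every prime $q\neq p$ dividing $N$.}
$$
\end{definition}
The number of exceptional pairs is
\begin{equation}\label{kappa}
\kappa(N):=\sum_{p|N}\Bigl(\bigl[\,\F_p^*:\la -1,\ q\ (q|N,\ q\neq p)\ra\,\bigr]-1\Bigr).
\end{equation}
Here and below $p$ and $q$ denote primes.

\begin{theorem}\label{main}
Let $N\geq 3$ be divisible by $2$ or by $3$.

a) For every $w\geq3$ one has ${\mathcal D}_2\cZ_w(\mu_N)={\mathcal C}_2\cA_w(N)$. Thus
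$$
\dim{\mathcal D}_2\cZ_w(\mu_N)=f+2rf+(w-3)f^2 .
$$

b) The subspace $\cZ_2(\mu_N)$ has codimension $\kappa(N)$ in $\cA_2(N)$. Thus
$$
\dim\cZ_2(\mu_N)=r^2+f-\kappa(N).
$$
\end{theorem}

The closest earlier work is [Hi], which contains this theorem when $N$ is a power of $2$ or of $3$. That paper also discusses weight two at other levels. As far as we recall, the defect at $N=34$ and a conjectural formula for $N=2p$ and $N=3p$, agreeing with (\ref{kappa}), appear there. We claim no novelty for the existence of the defect in those cases. The point of theorem \ref{main} is that there is no other defect, in any weight.

\medskip
{\bf Examples}. 1. One has $\kappa(2^a3^b)=0$. The smallest level in theorem \ref{main} with a defect is $34$, where $\dim\cZ_2(\mu_{34})=88$. Further, $\kappa(39)=1$ and $\kappa(62)=2$.

2. If $p\equiv1\pmod{8M}$, the quadratic character modulo $p$ gives an exceptional pair of level $Mp$. So every $M$ has multiples with a defect.

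3. The hypothesis on $N$ cannot be dropped. For a prime $p\geq5$ the codimension in weight two is $(p^2-1)/24$, see [G2]. It exceeds $\kappa(p)=(p-3)/2$ by the genus of $X_1(p)$.

\medskip
{\bf 3. The cyclotomic Lie algebra modulo triple commutators}. The weight one part of $L$ is $Y_1^\vee$. For $p|N$ let $\sigma_p\in Y_1^\vee$ be a valuation above $p$, normalized by $\sigma_p(p)=1$. For a nontrivial even character $\chi$ of $(\Z/N)^*$ let $\sigma_\chi\in Y_1^\vee\otimes\C$ be a nonzero functional with
$$
\sigma_\chi(1-x^u)=\chi(u)^{-1}\sigma_\chi(1-x),\qquad u\in(\Z/N)^* .
$$
It exists and is unique up to a scalar, see s. 2.4.

\begin{theorem}\label{lie}
Let $N\geq3$ be divisible by $2$ or by $3$. Modulo triple commutators, the kernel of $L\otimes\C\to C(\mu_N)\otimes\C$ has as a basis the elements
$$
[\sigma_p,\sigma_\chi],\qquad (p,\chi)\ \mbox{an exceptional pair of level $N$.}
$$
\end{theorem}

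Say that a motive has {\it class at most two} if $[L,[L,L]]$ acts on it by zero. This puts no restriction on its weights.

\begin{corollary}\label{motives}
Let $N\geq 3$ be divisible by $2$ or by $3$. Let $M$ be a mixed Tate motive of class at most two which is defined over $\Z[\mu_N]$, or is obtained by base change from $\Z[1/N]$. Then every framing of $M$ gives a linear combination of multiple polylogarithms at $N$-th roots of unity. If $\kappa(N)=0$, the same holds for every motive of class at most two in the category of s. 1.1.
\end{corollary}

So for {\it any} $n\geq 2$, roots of unity of order dividing $2n$ suffice for the motives of class at most two over $\Z[\mu_n]$.

\medskip
{\bf 4. Arbitrary depth}. The exceptional pairs lower the bound (\ref{bound}) in all weights $k\geq2$.

\begin{proposition}\label{upper}
For every $N\geq3$ one has, coefficient by coefficient,
\begin{equation}\label{series}
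\sum_{k\geq0}\dim\cZ_k(\mu_N)\,t^k\ \leq\ \Bigl(1-rt+\kappa(N)t^2-\frac{ft^2}{1-t}\Bigr)^{-1}.
\end{equation}
\end{proposition}

\begin{conjecture}\label{conj}
If $N$ is divisible by $2$ or by $3$, then (\ref{series}) is an equality.
\end{conjecture}

This would say that the relations $[\sigma_p,\sigma_\chi]=0$ define $C(\mu_N)\otimes\C$. We have not been able to prove it. Theorem \ref{lie} establishes it modulo triple commutators, and our argument does not exclude further relations of length three or more.

\medskip
{\bf 5. The structure of the paper}. In section 2 we translate theorem \ref{main} into a three-term functional equation and take its finite Fourier transform. The distribution relations then become mean value properties. In section 3 we attach modular symbols to a solution, and show by a maximum principle that their cuspidal parts vanish. The remaining solutions are found in section 4. Section 5 deduces the statements above.

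The link between double logarithms and Manin's symbols [M] is due to Goncharov [G1], [G2]. The special role of $2$ and $3$ has a precedent in the work on Steinberg symbols of cyclotomic units by McCallum and Sharifi [MS] and Busuioc [Bu], where elementary identities give the Eisenstein relations for $T_2$ and $T_3$.

\section{The coproduct in depth two}

In this section $N\geq3$ is arbitrary.

\medskip
{\bf 1. Depth one}. Fix a primitive $N$-th root of unity $\zeta$. We use the iterated integrals ${\rm I}_{n_1,\dots,n_m}(a_1:\dots:a_m:1)$ of [G3], understood as elements of $\cA_\bullet(N)$. Up to a sign and a monomial change of arguments they are the multiple polylogarithms. For $a\in\Z/N$ set
$$
[a|t]:=\sum_{k\geq1}{\rm I}_k(\zeta^a:1)\,t^{k-1}.
$$
For $a\ne0$ the constant term $[a|0]$ is the class of $1-\zeta^{-a}$ in $Y_1$.

By Th\'eor\`eme 6.8 of [DG], the coefficients of these series span $Y$, and all linear relations between them follow from
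\begin{equation}\label{d1}
[0|0]=0,\qquad [-a|-t]=[a|t],
\end{equation}
\begin{equation}\label{d2}
\sum_{pa=b}[a|pt]=[b|t]\qquad (p|N,\ \ b\in p\Z/N\Z).
\end{equation}
When $b=0$, the constant term of (\ref{d2}) is {\it not} imposed. In that case the left hand side has the constant term
$$
\lambda_p:=\sum_{pa=0}[a|0],
$$
which is the class of the number $p$.

\medskip
{\bf 2. Relations}. Let ${\rm I}(a,b|s,t)$ be the sum of
${\rm I}_{m,n}(\zeta^a:\zeta^b:1)\,s^{m-1}(s+t)^{n-1}$ over $m,n\geq1$.
Proposition 6.11 b) of [G3], which holds for motivic iterated integrals by [G4], states that
\begin{equation}\label{cop}
\Delta'{\rm I}(a,b|s,t)=[a|s]\otimes[b|t]-[a|s+t]\otimes[b-a|t]+[b|s+t]\otimes[a-b|s].
\end{equation}

\begin{definition}
A relation of weight $w$ is an antisymmetric $\C$-valued linear form on the weight $w$ part of $Y\otimes Y$ which kills the weight $w$ coefficients of (\ref{cop}) for all $a,b$. The space of relations is denoted $\cR_w$.
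\end{definition}

\begin{lemma}\label{codim}
The codimension of ${\mathcal D}_2\cZ_w(\mu_N)$ in ${\mathcal C}_2\cA_w(N)$ is $\dim_\C\cR_w$.
\end{lemma}

{\bf Proof}. Both spaces contain $Y_w$. Since $L$ is free, $\Delta'$ identifies ${\mathcal C}_2\cA_w(N)/Y_w$ with $(Y\otimes Y)_w$. By the shuffle formula the product of $y,y'\in Y$ has depth at most two, and $\Delta'(yy')=y\otimes y'+y'\otimes y$. Hence a form killing $\Delta'{\mathcal D}_2\cZ_w(\mu_N)$ is antisymmetric, and such forms are exactly the relations. The lemma is proved.

\medskip
{\bf 3. The Fourier transform}. For $\alpha\in\Z/N$ set
$$
\la\alpha|t\ra:=\sum_{a\in\Z/N}e^{2\pi ia\alpha/N}[a|t]=:\sum_{k\geq 1}\la\alpha\ra_k\,t^{k-1}.
$$
Averaging over $\alpha+(N/p)\Z$ keeps exactly the terms with $a\in p\Z/N\Z$. Therefore (\ref{d1}) and (\ref{d2}) are equivalent to
\begin{equation}\label{f1}
\sum_\alpha\la\alpha\ra_1=0,\qquad \la-\alpha|-t\ra=\la\alpha|t\ra,
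\end{equation}
\begin{equation}\label{f2}
\la p\alpha|pt\ra=\frac1p\sum_{j=0}^{p-1}\la\alpha+jN/p\,|\,t\ra+\lambda_p\qquad(p|N),
\end{equation}
with $\lambda_p$ independent of $\alpha$ and $t$.

Let $F$ be an antisymmetric form on $(Y\otimes Y)_w$, extended by zero to the other weights. It is determined by the polynomials
$$
F(\alpha,s;\beta,t):=F\bigl(\la\alpha|s\ra\otimes\la\beta|t\ra\bigr),
$$
which are homogeneous of degree $w-2$ in $s,t$. They are even in $(\alpha,s)$ and in $(\beta,t)$ separately. Taking the Fourier transform of (\ref{cop}) in $a$ and $b$, we see that $F$ is a relation if and only if
\begin{equation}\label{three}
F(\alpha,s;\beta,t)=F(\alpha+\beta,s+t;\beta,t)+F(\alpha,s;\alpha+\beta,s+t).
\end{equation}
By (\ref{f2}), with $c_p(\beta):=F(\lambda_p\otimes\la\beta\ra_{w-1})$,
\begin{equation}\label{mean}
F(p\alpha,ps;\beta,t)=\frac1p\sum_{j=0}^{p-1}F(\alpha+jN/p,s;\beta,t)+c_p(\beta)\,t^{w-2}.
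\end{equation}
The last term is even in $(\beta,t)$.

\begin{lemma}\label{units}
For $k\geq2$ the elements $\la\alpha\ra_k$ with $\alpha\in(\Z/N)^*$ span $Y_k\otimes\C$.
\end{lemma}

{\bf Proof}. Let a functional $\sigma$ kill these elements, and let $m$ be the maximum of $|\sigma\la\alpha\ra_k|$ over all $\alpha$. A nonunit of $\Z/N$ has the form $p\alpha$ with $p|N$. By (\ref{f2}) one has $|\sigma\la p\alpha\ra_k|\leq p^{1-k}m$. So $m=0$. The lemma is proved.

\medskip
{\bf 4. A basis in weight one}. Let $\cV$ be the space of even functions $h:\Z/N\to\C$ such that, for every $p|N$, the number
$$
\lambda_p(h):=h(p\alpha)-\frac1p\sum_{j=0}^{p-1}h(\alpha+jN/p)
$$
does not depend on $\alpha$. Let $\cV_0\subset\cV$ consist of the functions with sum zero. By (\ref{f1}) and (\ref{f2}), sending $\sigma$ to the function $\alpha\mapsto\sigma\la\alpha\ra_1$ identifies $Y_1^\vee\otimes\C$ with $\cV_0$.

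Equip $\prod_{p|N}\Z_p$ with its Haar measure. For almost every element $z=(z_p)$ the valuations $v_p(z):=v_p(z_p)$ are finite, and
$$
u(z):=z\cdot\prod_{p|N}p^{-v_p(z)}
$$
is a unit. Denote by ${\bf E}_\alpha$ the average over $z\equiv\alpha\pmod N$. For $p|N$ and an even character $\chi$ of $(\Z/N)^*$ set
$$
\nu_p(\alpha):={\bf E}_\alpha\,v_p(z),\qquad h_\chi(\alpha):={\bf E}_\alpha\,\chi(u(z)).
$$
Then $h_1=1$, $h_\chi=\chi$ on units, and $\nu_p(\alpha)=0$ if $p\nmid\alpha$.

\begin{lemma}\label{basis}
The functions $h_\chi$ and $\nu_p$ form a basis of $\cV$.
\end{lemma}

{\bf Proof}. Multiplication by $p$ maps the class of $\alpha$ modulo $N/p$ onto the class of $p\alpha$ modulo $N$, and respects the normalized measures. It does not change $u(z)$. So our functions lie in $\cV$, with
$$
\lambda_p(h_\chi)=0,\qquad \lambda_p(\nu_q)=\delta_{pq}.
$$
These formulas and restriction to units show that they are independent.

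Given $h\in\cV$, we can subtract a combination of them so that all $\lambda_p(h)$ vanish and $h$ vanishes on units. Suppose that $h\neq0$, and let $n$ be the least positive integer at which $|h|$ is maximal. Then $n=pn'$ for some $p|N$. Since $h(n)$ is an average of values of $h$, one of which is $h(n')$, the maximum is also attained at $n'$. This contradiction proves the lemma.

\medskip
For a unit $u$ one has $h_\chi(u\alpha)=\chi(u)h_\chi(\alpha)$ and $\nu_p(u\alpha)=\nu_p(\alpha)$. Hence for $\chi\neq1$ the function $h_\chi$ lies in $\cV_0$, and it corresponds to $\sigma_\chi$, up to a scalar. The functional $\sigma_p$ is Galois invariant and $\sigma_p(\lambda_q)=\delta_{pq}$. So it corresponds to $\nu_p$ plus a constant.

We will need two values of these functions. Suppose that $\gcd(\beta,N)=q$ is a prime. For $z\equiv\beta$ only $v_q(z)$ is nonzero. Its distribution depends only on $q$ and $N$, and it takes the value $1$ with positive probability. Therefore
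\begin{equation}\label{val1}
\nu_q(\beta)=\rho_q>0
\end{equation}
is independent of $\beta$. If $\chi$ is an even character modulo a prime $p\neq q$ dividing $N$, then
\begin{equation}\label{val2}
h_\chi(\beta)=e_{\chi,q}\,\chi(\beta),\qquad e_{\chi,q}:={\bf E}_\beta\,\chi(q)^{-v_q(z)} .
\end{equation}
The number $e_{\chi,q}$ is independent of $\beta$. Being an average of numbers of modulus one, it equals $1$ if and only if $\chi(q)=1$.

\section{Modular symbols and a maximum principle}

Fix $l\in\{2,3\}$ dividing $N$, and a relation $F\in\cR_w$. This section is devoted to the following statement.

\begin{proposition}\label{boundary}
There is a function $c:(\Z/N)^2\to\C$ such that
\begin{equation}\label{shape}
F(\alpha,s;\beta,t)=c(\alpha,\beta)\,t^{w-2}-c(\beta,\alpha)\,s^{w-2},\qquad c(\alpha+\beta,\beta)=c(\alpha,\beta).
\end{equation}
\end{proposition}

{\bf 1. Preliminaries}. Let $P$ be the space of homogeneous polynomials of degree $w-2$ on $\C^2$. The group $GL_2(\Q)$ acts on it by $(gQ)(\xi)=Q(g^{-1}\xi)$. A {\it modular symbol} is a $P$-valued function $\Phi\{x,y\}$ of two lines in $\Q^2$ such that
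$$
\Phi\{x,y\}+\Phi\{y,z\}=\Phi\{x,z\}.
$$
We often denote a line by a vector spanning it. The action on symbols is $(g\Phi)\{gx,gy\}=g(\Phi\{x,y\})$. A $P$-valued function $\delta$ on lines has the boundary $\partial\delta\{x,y\}:=\delta(x)-\delta(y)$.

Suppose that $\Phi$ is invariant under a congruence subgroup $\Gamma$. Then $\gamma\mapsto\Phi\{x,\gamma x\}$ is a cocycle. Its class $[\Phi]\in H^1(\Gamma,P)$ does not depend on $x$, and so it is parabolic. This class vanishes if and only if $\Phi=\partial\delta$ for a $\Gamma$-invariant $\delta$. Indeed, $\delta_0(y):=\Phi\{y,x\}$ satisfies $\partial\delta_0=\Phi$, and $\gamma\delta_0-\delta_0$ is the constant $\Phi\{x,\gamma x\}$.

We use the Eichler--Shimura isomorphism ([Sh], Theorem 8.4):
$$
S_w(\Gamma)\oplus\overline{S_w(\Gamma)}\ \stackrel{\sim}{\longrightarrow}\ H^1_{\rm par}(\Gamma,P).
$$
It sends a cusp form $\phi$ to the class of $\phi(\tau)(\xi_1-\tau\xi_2)^{w-2}d\tau$, and is given by the conjugate expression on the second summand. It is compatible with shrinking $\Gamma$. So we view $[\Phi]$ as an element of the union $H$ of these spaces over all congruence subgroups.

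The Petersson product, divided by the covolume of $\Gamma$, gives a Hermitian norm $\|\cdot\|$ on $H$. The pull back of the above differential form by $g\in GL_2^+(\Q)$ replaces $\phi$ with $(\det g)^{w/2-1}\phi|_wg$, where $\phi\mapsto\phi|_wg$ is the unitary slash operator. Therefore
\begin{equation}\label{scale}
\|[g\Phi]\|=(\det g)^{1-w/2}\,\|[\Phi]\|,\qquad g\in GL_2^+(\Q).
\end{equation}

{\bf 2. The symbols attached to a relation}. Let $\Lambda\subset\Q^2$ be a lattice and $n\in\Lambda$. For a basis $(v,v')$ of $\Lambda$ write $n=\alpha v+\beta v'$ and $\xi=sv+tv'$, and set
$$
\Phi_{\Lambda,n}\{v,v'\}(\xi):=F(\alpha,s;\beta,t).
$$
This is antisymmetric and does not depend on the signs of $v$ and $v'$. Equation (\ref{three}) says that
$$
\Phi_{\Lambda,n}\{v,v'\}=\Phi_{\Lambda,n}\{v,v'-v\}+\Phi_{\Lambda,n}\{v-v',v'\}.
$$
We thus get a $1$-cocycle on the Farey triangulation of $\Lambda$. That complex is connected and simply connected, so $\Phi_{\Lambda,n}$ extends uniquely to a modular symbol.

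The symbol depends only on $n$ modulo $N\Lambda$, and
\begin{equation}\label{equiv}
g\,\Phi_{\Lambda,n}=\Phi_{g\Lambda,gn},\qquad g\in GL_2(\Q).
\end{equation}
In particular it is invariant under the principal congruence subgroup $\Gamma_\Lambda(N)$ of $SL(\Lambda)$. The next lemma is the only place where we use that $l$ is $2$ or $3$.

\begin{lemma}\label{average}
Let $\Lambda'\subset\Lambda$ be a sublattice of index $l$, and $n\in\Lambda'$. Then
\begin{equation}\label{av}
[\Phi_{\Lambda,n}]=\frac1l\sum_{n'\in(n+N\Lambda)/N\Lambda'}[\Phi_{\Lambda',n'}].
\end{equation}
\end{lemma}

{\bf Proof}. Since $l|N$, one has $N\Lambda\subset\Lambda'$. So the sum makes sense, and it has $l$ terms. Let $D$ be the symbol $\Phi_{\Lambda,n}$ minus the average of the symbols $\Phi_{\Lambda',n'}$.

Call a basis $(v,v')$ of $\Lambda$ {\it adapted} if $v'\in\Lambda'$. Then $v\notin\Lambda'$, and $(lv,v')$ is a basis of $\Lambda'$. Write
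$$
n=\alpha\cdot lv+\beta v',\qquad \xi=s\cdot lv+tv'.
$$
The classes $n'$ are represented by $(\alpha+jN/l)\cdot lv+\beta v'$, $0\leq j<l$. So (\ref{mean}) gives
\begin{equation}\label{D}
D\{v,v'\}(\xi)=F(l\alpha,ls;\beta,t)-\frac1l\sum_{j=0}^{l-1}F(\alpha+jN/l,s;\beta,t)=c_l(\beta)\,t^{w-2}.
\end{equation}

Here $\beta$ and $t$ are the coordinates of the images of $n$ in $\Lambda/\Z v$ and of $\xi$ in $\C^2/\C v$, with respect to a generator of $\Lambda/\Z v$. The last expression in (\ref{D}) is even, so it does not depend on the generator. For a primitive vector $v\in\Lambda$ let $\delta(v)$ be this expression if $v\notin\Lambda'$, and zero if $v\in\Lambda'$. The function $\delta$ is $\Gamma_\Lambda(N)$-invariant, and $D-\partial\delta$ vanishes on adapted bases.

Now let $(v,v')$ be a basis of $\Lambda$ with neither vector in $\Lambda'$. The nonzero elements of $\Lambda/\Lambda'$ agree up to sign, since $l\leq3$. So one of the vectors $v''=v\pm v'$ lies in $\Lambda'$. Both $(v,v'')$ and $(v',v'')$ are adapted, whence $D-\partial\delta$ vanishes on $\{v,v'\}$ as well. Thus $D=\partial\delta$ and $[D]=0$. The lemma is proved.

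\medskip
{\bf 3. Vanishing of the cuspidal part}.

\begin{proposition}\label{vanish}
One has $[\Phi_{\Z^2,n}]=0$ for every $n\in\Z^2$.
\end{proposition}

{\bf Proof}. Let $m$ be the largest of the finitely many numbers $\|[\Phi_{\Z^2,n}]\|$. By (\ref{scale}) and (\ref{equiv}), for a sublattice $\Lambda\subset\Z^2$ of index $l^j$ and any $n'\in\Lambda$ we have
\begin{equation}\label{est}
\|[\Phi_{\Lambda,n'}]\|\leq l^{j(1-w/2)}\,m.
\end{equation}
Choose $n$ at which the maximum is attained. Acting by $SL_2(\Z)$, we may assume that $n\in\Z e_1$, where $e_1,e_2$ is the standard basis. All the lattices
$$
\Lambda_j:=\Z e_1+l^j\Z e_2,\qquad j\geq0,
$$
contain $n$.

If $w>2$, then (\ref{av}) for $\Lambda_1\subset\Lambda_0$ and (\ref{est}) give $m\leq l^{1-w/2}m$. So $m=0$.

Let $w=2$. If a vector of norm $m$ in a Hermitian space is the average of vectors of norm at most $m$, then it equals each of them. Apply this to (\ref{av}) for $\Lambda_{j+1}\subset\Lambda_j$, and take the term $n'=n$. We get by induction
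$$
[\Phi_{\Lambda_j,n}]=[\Phi_{\Z^2,n}]\qquad\mbox{for all $j\geq0$.}
$$
The transformation $e_1\mapsto e_1$, $e_2\mapsto e_2+l^{-j}e_1$ preserves $\Lambda_j$ and $n$. By (\ref{equiv}) it fixes $\Phi_{\Lambda_j,n}$. So the two cusp forms representing $[\Phi_{\Z^2,n}]$ are invariant under $\tau\mapsto\tau+l^{-j}$ for every $j$. They are therefore constant, and hence zero. The proposition is proved.

\medskip
{\bf 4. Proof of proposition \ref{boundary}}. By proposition \ref{vanish}, for each $n\in(\Z/N)^2$ one has $\Phi_{\Z^2,n}=\partial\delta_n$ with $\delta_n$ invariant under $\Gamma(N)$. Average the family $(\delta_n)$ over the finite group $GL_2(\Z)/\Gamma(N)$. In view of (\ref{equiv}), this preserves the boundaries, and we obtain
$$
\delta_{gn}(gx)=g\,\delta_n(x),\qquad g\in GL_2(\Z).
$$
Write $\delta_{(\alpha,\beta)}(e_1)=Q(\alpha,s;\beta,t)$. The transformation $e_1\mapsto e_1$, $e_2\mapsto e_1+e_2$ gives
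$$
Q(\alpha+\beta,s+t;\beta,t)=Q(\alpha,s;\beta,t).
$$
Iterating $N$ times, we see that this polynomial is unchanged by $s\mapsto s+Nt$. So it does not involve $s$. Thus $Q=c(\alpha,\beta)t^{w-2}$, where $c(\alpha+\beta,\beta)=c(\alpha,\beta)$.

Exchanging $e_1$ and $e_2$ gives $\delta_{(\alpha,\beta)}(e_2)=c(\beta,\alpha)s^{w-2}$. Since $F(\alpha,s;\beta,t)$ is the value of $\Phi_{\Z^2,(\alpha,\beta)}$ on $\{e_1,e_2\}$, we get (\ref{shape}). The proposition is proved.

\section{The boundary symbols}

The second equation in (\ref{shape}) means that, for a given $\beta$,
\begin{equation}\label{dep}
\mbox{$c(\alpha,\beta)$ depends only on $\alpha$ modulo $\gcd(\beta,N)$.}
\end{equation}
We now combine this with the distribution relations at all the primes dividing $N$.

\medskip
{\bf 1. Weight at least three}.

\begin{proposition}\label{high}
If $N$ is divisible by $2$ or by $3$, then $\cR_w=0$ for $w\geq3$.
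\end{proposition}

{\bf Proof}. The monomials $s^{w-2}$ and $t^{w-2}$ in (\ref{shape}) are distinct, so
$$
c(\alpha,\beta)=F\bigl(\la\alpha\ra_1\otimes\la\beta\ra_{w-1}\bigr).
$$
Let $\beta$ be a unit. Then $c(\alpha,\beta)$ is independent of $\alpha$ by (\ref{dep}), and its sum over $\alpha$ is zero by (\ref{f1}). So it vanishes. Lemma \ref{units} now shows that $c=0$, and hence $F=0$. The proposition is proved.

\medskip
{\bf 2. The exceptional relations}. In weight two a relation is a function $F(\alpha,\beta)$ in $\Lambda^2\cV_0$ satisfying
\begin{equation}\label{three2}
F(\alpha,\beta)=F(\alpha+\beta,\beta)+F(\alpha,\alpha+\beta).
\end{equation}
We write $(h\wedge h')(\alpha,\beta):=h(\alpha)h'(\beta)-h'(\alpha)h(\beta)$.

It is convenient to replace $\cV_0$ by another complement to the constants in $\cV$: the span $\cV'$ of the $\nu_p$ and the $h_\chi$ with $\chi\neq1$. Projection along the constants is an isomorphism $\Lambda^2\cV_0\to\Lambda^2\cV'$, which changes $F$ by a function of the form
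$$
(1\wedge h)(\alpha,\beta)=h(\beta)-h(\alpha).
$$
Such a function satisfies (\ref{three2}) and has the shape (\ref{shape}). So $\cR_2$ is identified with the space of solutions of (\ref{three2}) in $\Lambda^2\cV'$, and proposition \ref{boundary} applies to these solutions. Under this identification $\sigma_p\wedge\sigma_\chi$ becomes a nonzero multiple of $\nu_p\wedge h_\chi$.

\begin{lemma}\label{exist}
For any $N\geq3$ and any exceptional pair $(p,\chi)$ of level $N$, the function $\nu_p\wedge h_\chi$ satisfies (\ref{three2}).
\end{lemma}

{\bf Proof}. Since $\chi(q)=1$ for the other primes $q|N$, one has $\chi(u(z))=\chi(p^{-v_p(z)}z_p)$. Consider the point
$$
X(z):=\bigl(v_p(z),\chi(u(z))\bigr)\in\C^2 .
$$
We claim that $X(z)$, $X(z')$ and $X(z+z')$ are collinear. If the three valuations are equal, this is clear. Otherwise two of the elements $z_p$, $z'_p$, $z_p+z'_p$ have the same valuation, smaller than that of the third. Their leading $p$-adic digits agree up to sign. As $\chi$ is even, two of the points coincide. Collinearity means that
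$$
\det\bigl(X(z),X(z')\bigr)=\det\bigl(X(z+z'),X(z')\bigr)+\det\bigl(X(z),X(z+z')\bigr).
$$
Average this over $z\equiv\alpha$, $z'\equiv\beta\pmod N$. The substitutions $(z,z')\mapsto(z+z',z')$ and $(z,z')\mapsto(z,z+z')$ preserve the Haar measure, so the result is (\ref{three2}) for $\nu_p\wedge h_\chi$. The lemma is proved.

\medskip
{\bf 3. There are no other relations}.

\begin{proposition}\label{two}
If $N$ is divisible by $2$ or by $3$, the elements $\sigma_p\wedge\sigma_\chi$, where $(p,\chi)$ runs through the exceptional pairs, form a basis of $\cR_2$.
\end{proposition}

{\bf Proof}. They are relations by lemma \ref{exist}, and are independent by lemma \ref{basis}. Let $F\in\Lambda^2\cV'$ be a solution of (\ref{three2}). Write
$$
F=\sum_{\chi,\psi\neq1}d_{\chi,\psi}\,h_\chi\otimes h_\psi+\sum_p\nu_p\wedge g_p+\sum_{p,q}b_{p,q}\,\nu_p\otimes\nu_q,\qquad
g_p=\sum_{\chi\neq1}a_{p,\chi}h_\chi,
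$$
with antisymmetric matrices $d$ and $b$. By proposition \ref{boundary} one has $F(\alpha,\beta)=c(\alpha,\beta)-c(\beta,\alpha)$, where $c$ satisfies (\ref{dep}). We compare the two expressions on three kinds of pairs.

i) {\it Both $\alpha$ and $\beta$ are units}. For a unit $\beta$ the value $c(\alpha,\beta)=c_0(\beta)$ does not depend on $\alpha$. We get
$$
\sum d_{\chi,\psi}\,\chi(\alpha)\psi(\beta)=c_0(\beta)-c_0(\alpha).
$$
Averaging over the units $\alpha$ shows that $c_0$ is constant. Hence $d=0$. Subtracting a constant from $c$, we may assume that $c_0=0$. Then
\begin{equation}\label{unit}
F(u,\gamma)=c(u,\gamma)\qquad\mbox{for every unit $u$ and every $\gamma\in\Z/N$.}
\end{equation}

ii) {\it $\gcd(\alpha,N)=p$ and $\beta$ is a unit}. By (\ref{val1}) and (\ref{unit}),
$$
\rho_p\,g_p(\beta)=F(\alpha,\beta)=-c(\beta,\alpha).
$$
By (\ref{dep}) this depends only on $\beta$ modulo $p$. So $a_{p,\chi}=0$ unless $\chi$ is a character modulo $p$.

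iii) {\it $\gcd(\alpha,N)=p$ and $\gcd(\beta,N)=q$, where $p\neq q$}. Choose units $\alpha'\equiv\alpha\pmod q$ and $\beta'\equiv\beta\pmod p$. By (\ref{dep}) and (\ref{unit}),
$$
F(\alpha,\beta)=c(\alpha',\beta)-c(\beta',\alpha)=F(\alpha',\beta)+F(\alpha,\beta')=\rho_p\,g_p(\beta')-\rho_q\,g_q(\alpha').
$$
Direct evaluation gives
$$
F(\alpha,\beta)=\rho_p\,g_p(\beta)-\rho_q\,g_q(\alpha)+b_{p,q}\,\rho_p\rho_q .
$$
Subtracting, and using ii) and (\ref{val2}), we obtain
$$
\rho_p\sum_{\chi}a_{p,\chi}(e_{\chi,q}-1)\chi(\beta)-\rho_q\sum_{\psi}a_{q,\psi}(e_{\psi,p}-1)\psi(\alpha)+b_{p,q}\,\rho_p\rho_q=0 .
$$
Here $\chi$ and $\psi$ run through the nontrivial even characters modulo $p$ and modulo $q$ respectively. The residues of $\beta$ modulo $p$ and of $\alpha$ modulo $q$ range independently over $\F_p^*$ and $\F_q^*$. By linear independence of characters,
$$
b_{p,q}=0,\qquad a_{p,\chi}(e_{\chi,q}-1)=0 .
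$$
So if $a_{p,\chi}\neq0$, then $\chi(q)=1$ for every $q\neq p$ dividing $N$. That is, $(p,\chi)$ is exceptional. The proposition is proved.

\section{The theorems from the introduction}

{\bf 1. Proof of theorem \ref{main}}. By lemma \ref{codim} and propositions \ref{high} and \ref{two}, the codimension of ${\mathcal D}_2\cZ_w(\mu_N)$ in ${\mathcal C}_2\cA_w(N)$ is zero for $w\geq3$ and $\kappa(N)$ for $w=2$. In weight two these spaces are $\cZ_2(\mu_N)$ and $\cA_2(N)$. The dimension formulas follow from
$$
\dim{\mathcal C}_2\cA_w(N)=\dim Y_w+\sum_{k=1}^{w-1}\dim Y_k\cdot\dim Y_{w-k}.
$$
The theorem is proved.

\medskip
{\bf 2. Proof of theorem \ref{lie}}. We extend scalars to $\C$. The kernel $K$ of $L\to C(\mu_N)$ consists of the elements of $L$ which vanish as functionals on $\cZ_\bullet(\mu_N)$. Let $x\in K$ have weight $w$. It kills $Y$, so $x\in[L,L]$. Let $F$ be its image in
$$
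[L,L]/[L,[L,L]]=\Lambda^2Y^\vee .
$$
Triple commutators vanish on ${\mathcal C}_2\cA_w(N)$, so $x$ acts on this space as $F\circ\Delta'$. Hence $F\in\cR_w$. Conversely, in weight two every relation is an element of $K$. It remains to apply propositions \ref{high} and \ref{two}. The theorem is proved.

\medskip
{\bf 3. Proof of corollary \ref{motives}}. The framings of $M$ are the matrix coefficients of the corresponding $L$-module. They lie in $\cZ_\bullet(\mu_N)$ as soon as $K$ acts by zero. By theorem \ref{lie} it suffices to check this for the elements $[\sigma_p,\sigma_\chi]$. If $\kappa(N)=0$ there are none.

An element of $Y_1^\vee$ acts on $M$ through its values on the classes of the Kummer subquotients of $M$. If $M$ is defined over $\Z[\mu_N]$, these classes are in the span of the units, so every $\sigma_p$ acts by zero. If $M$ comes from $\Z[1/N]$, they are in the span of the $\lambda_q$, so every $\sigma_\chi$ acts by zero. The corollary follows.

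\medskip
{\bf 4. Proof of proposition \ref{upper}}. Choose free generators of $L\otimes\C$ whose weight one members are the $\sigma_p$ and the $\sigma_\chi$. The dual of $\cZ_\bullet(\mu_N)\otimes\C$ is a quotient of the free associative algebra on these generators. By lemma \ref{exist}, one has $\sigma_p\sigma_\chi=\sigma_\chi\sigma_p$ in this quotient for every exceptional pair.

So the quotient is spanned by the words containing none of these $\kappa(N)$ products $\sigma_p\sigma_\chi$ as consecutive letters. Two occurrences of such products cannot overlap. Therefore, by inclusion and exclusion, the generating series of these words is the right hand side of (\ref{series}). The proposition is proved.

\vskip 3mm\noindent
{\bf REFERENCES}
\begin{itemize}
\item[{[B]}] Brown F.: {\it Mixed Tate motives over $\Z$}. Ann. of Math. 175 (2012), 949--976.
\item[{[Bu]}] Busuioc C.: {\it The Steinberg symbol and special values of $L$-functions}. Trans. Amer. Math. Soc. 360 (2008), 5999--6015.
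\item[{[D]}] Deligne P.: {\it Le groupe fondamental unipotent motivique de ${\mathbb G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}. Publ. Math. IH\'ES 112 (2010), 101--141.
\item[{[DG]}] Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.
\item[{[Go]}] Goel D.: {\it Grothendieck's (1966) period conjecture holds for mixed Tate motives over every number field}. Preprint, 2026, Hexagon 2612.01575, as cited in arXiv:2612.21001.
\item[{[G1]}] Goncharov A.B.: {\it The double logarithm and Manin's complex for modular curves}. Math. Res. Lett. 4 (1997), 617--636.
\item[{[G2]}] Goncharov A.B.: {\it The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}({\mathbb P}^1-(\{0,\infty\}\cup\mu_N))$}. Duke Math. J. 110 (2001), 397--487.
\item[{[G3]}] Goncharov A.B.: {\it Multiple polylogarithms and mixed Tate motives}. arXiv:math/0103059.
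\item[{[G4]}] Goncharov A.B.: {\it Galois symmetries of fundamental groupoids and noncommutative geometry}. Duke Math. J. 128 (2005), 209--284.
\item[{[Hi]}] Hirose M.: {\it Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}. arXiv:2408.15975.
\item[{[KRS]}] Kupers A., Rudenko D., Sierra I.: {\it Mixed Tate motives over number fields}. arXiv:2608.26392.
\item[{[M]}] Manin Yu.I.: {\it Parabolic points and zeta functions of modular curves}. Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.
\item[{[MS]}] McCallum W., Sharifi R.: {\it A cup product in the Galois cohomology of number fields}. Duke Math. J. 120 (2003), 269--310.
\item[{[Sh]}] Shimura G.: {\it Introduction to the arithmetic theory of automorphic functions}. Princeton University Press, 1971.
\item[{[Z]}] Zhao J.: {\it Multiple polylogarithm values at roots of unity}. arXiv:0810.1064.
\end{itemize}

\end{document}
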